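\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\RRR}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\EEE}{{\mathcal E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{opr}{Definition}
\newtheorem{zam}{Remark}

\title{A finite system of mirrors invisible from two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Plakhov and Roshchina proved that a body with mirror surface can be invisible from two given points. Their body has infinitely many components, and their proof rests on a collinearity property of confocal conics. We give a short proof that uses finitely many mirrors and needs only the focal property of the ellipse and a symmetry.
\end{abstract}

\section{Introduction}

In geometric optics, light travels outside a mirrored body along billiard trajectories. The body is invisible from a point if the rays issued from that point, whatever reflections they undergo, end up on their original course.

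The first bodies invisible in one direction were found by Aleksenko and Plakhov \cite{AP}. Plakhov and Roshchina then obtained bodies invisible in two and three directions \cite{PRbill,PRfractal} and from one point \cite{PRone}, and showed that invisibility in all directions is impossible \cite{PRbill}. Later Plakhov \cite{Pl} treated finitely many directions in the plane, at angles commensurable with $\pi$.

Invisibility from two points was established by Plakhov and Roshchina in \cite{PRtwo}, and we know of no other construction. Their body contains eight infinite sequences of elliptic and hyperbolic arcs. The sequences are matched by induction, using a lemma on confocal conics that is proved by a trigonometric computation. We prove their theorem without these ingredients, and obtain a body with finitely many components.

\begin{theorem}\label{t1}
For every $d\ge2$ and any two distinct points $A_1,A_2\in\RRR^d$, some body is invisible from both $A_1$ and $A_2$. It can be taken to be a finite disjoint union of compact domains with piecewise smooth boundary, such that almost every ray from $A_1$ or $A_2$ is reflected either four times or not at all.
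\end{theorem}

The idea is as follows. Light that reaches a flat screen from the mirror image of an observer leaves the screen as if it came from the observer. This holds for both observers at once, so they can share the screen. Three arbitrarily small mirrors suffice to carry the light from an observer to his image. We arrange four screens so that all the small mirrors lie in the regions from which the direct light of both observers has been removed.

Several ingredients come from earlier work. Hiding the mirrors for one flow in the shadow made for another is the method of \cite{PRfractal,PRtwo}, and the passage to $d\ge3$ by rotation is taken from \cite{PRone,PRtwo}. An elliptic arc with a flat mirror at its second focus is used by Aleksenko \cite{Al}; our flat mirror is placed as in the cat's-eye reflector of optics. The closest idea is in \cite{Pl}, where a large curved mirror is shared by several flows and each flow has small mirrors of its own. There the small mirrors are concealed by an infinite iteration, which we avoid.

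\section{Invisibility from two points}

We use the definitions of \cite{PRtwo}.

\begin{opr}
A set in $\RRR^d$ is a \emph{body} if it has at most countably many connected components, and each of them is a bounded domain with piecewise smooth boundary or a bounded piece of a smooth hypersurface.
\end{opr}

\begin{opr}\label{d2}
Let $B$ be a body and $A\notin B$. We call $B$ \emph{invisible from $A$} if, for almost every $v\in S^{d-1}$, the billiard particle that leaves $A$ with velocity $v$ is reflected finitely many times and afterwards travels with velocity $v$ on a line through $A$.
\end{opr}

\subsection{Construction of a body with finitely many components}

We work in the $(x,y)$-plane with origin $O$, and pass to higher dimensions at the end. First we place the screens, then the observers, and then the small mirrors.

\medskip\noindent\textbf{The screens.}
Let $u_1,u_2,u_3,u_4$ be the unit vectors with polar angles $3^\circ$, $78^\circ$, $102^\circ$, $177^\circ$. Pair the indices by $1^*=2$, $2^*=1$, $3^*=4$, $4^*=3$, and put $n_k=u_{k^*}$. Thus $u_k$ and $n_k$ make an angle of $75^\circ$. The $k$th \emph{screen} is the segment
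$$
M_k=\{z:\ \langle z,n_k\rangle=1,\ \ \measuredangle(z,u_k)\le3^\circ\}.
$$
The screens lie in the half-plane $y\ge0$, and each of $M_1$, $M_4$ has one endpoint on the $x$-axis (see Fig.~\ref{f1}). Let $\Delta_k$ be the closed triangle with vertex $O$ and base $M_k$. Let $\sigma_k$ be the reflection in the line containing $M_k$, so that $\sigma_kO=2n_k$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\foreach \s in {1,-1}{
\begin{scope}[xscale=\s]
\fill[gray!25] (0,0)--(4.810,0)--(3.218,0.338)--cycle;
\fill[gray!25] (0,0)--(0.838,3.126)--(0.752,4.751)--cycle;
\draw[very thick] (4.810,0)--(3.218,0.338);
\draw[very thick] (0.838,3.126)--(0.752,4.751);
\fill (1.997,0.105) circle (1.1pt);
\fill (2.996,0.157) circle (1.1pt);
\fill (0.416,1.956) circle (1.1pt);
\fill (0.624,2.934) circle (1.1pt);
\end{scope}}
\draw[thin] (-5.2,0)--(5.2,0);
\draw[dashed] (4.810,0)--(0.416,1.956)--(3.218,0.338);
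\fill (0,0) circle (1.1pt);
\node[below] at (0,0) {$O$};
\node[below] at (1.997,0) {$2n_2$};
\node[below] at (2.996,0) {$3n_2$};
\node at (0.95,2.1) {$2n_1$};
\node at (1.15,2.85) {$3n_1$};
\node at (4.7,0.35) {$M_1$};
\node at (1.15,4) {$M_2$};
\node at (-1.15,4) {$M_3$};
\node at (-4.2,0.42) {$M_4$};
\end{tikzpicture}
\caption{The screens, the triangles $\Delta_k$ (shaded), and $\sigma_1\Delta_1$ (dashed)}
\label{f1}
\end{figure}

The nine points $O$, $2n_k$, $3n_k$ $(k=1,\dots,4)$ are situated as follows.
\begin{itemize}
\item[(a)] The points $2n_k$ and $3n_k$ are interior to $\Delta_{k^*}$.
\item[(b)] The segment $[O,3n_k]$ misses the screens, and of the nine points it contains only $O$, $2n_k$, $3n_k$.
\item[(c)] The triangle $\sigma_k\Delta_k$ misses the screens other than $M_k$, and of the nine points it contains only $2n_k$.
\end{itemize}
Indeed, (a) and (b) hold because $|z|\ge1/\cos72^\circ>3$ on every screen. In (c) we may assume by symmetry that $k\in\{1,2\}$. The triangle then lies in the half-plane $x>0$, which excludes $O$ and everything with index $3$ or $4$. It also lies in the strip $1\le\langle z,n_k\rangle\le2$, which excludes the rest: $\langle z,n_k\rangle\le3\cos75^\circ<1$ at $2n_{k^*}$ and $3n_{k^*}$, while $\langle z,n_k\rangle\ge3\cos3^\circ>2$ at $3n_k$ and on $M_{k^*}$.

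\medskip\noindent\textbf{The observers.}
Similarities preserve invisibility, so we may take $A_1=(-\delta,0)$ and $A_2=(\delta,0)$ with $\delta>0$ as small as we wish. Let $\Delta_{ik}$ be the closed triangle with vertex $A_i$ and base $M_k$. Call the points
$$
A_i,\qquad A'_{ik}=\sigma_kA_i,\qquad F_{ik}=A_i+3n_k\qquad(i=1,2;\ \ k=1,\dots,4)
$$
\emph{marked}. As $\delta\to0$ they tend to $O$, $2n_k$, $3n_k$, respectively. For small $\delta$ they lie in this order on a line parallel to $n_k$. The lines for $i=1$ and $i=2$ are disjoint, since $n_k$ is not horizontal. By (a)--(c) and continuity we can therefore fix $\delta$ so that the marked points are distinct and the following hold for all $i,j,k$.
\begin{itemize}
\item[(A)] The points $A'_{jk}$ and $F_{jk}$ are interior to $\Delta_{ik^*}$.
\item[(B)] The segment $A_iF_{ik}$ misses the screens and all marked points other than $A_i$, $A'_{ik}$, $F_{ik}$.
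\item[(C)] The triangle $\sigma_k\Delta_{ik}$ misses the screens other than $M_k$ and all marked points other than $A'_{1k}$, $A'_{2k}$.
\item[(D)] Every direction from $A_i$ to $M_k$ is within $4^\circ$ of $u_k$.
\end{itemize}
By (D), the four angles subtended by the screens at $A_i$ meet only at $A_i$.

\medskip\noindent\textbf{The small mirrors.}
Let $\ve>0$ be small. For each pair $(i,k)$ we define three pieces $E_{ik}$, $E'_{ik}$, $H_{ik}$ of the body. When the pair is fixed we omit the indices and write $A,A',F,M,n,\sigma,\Delta,E,E',H$.

Let $\EEE$ be the ellipse with foci $A$, $F$ and semi-latus rectum $\ve$. In polar coordinates at $A$, with $\varphi$ measured from $n$, its equation is $r=\ve/(1-e\cos\varphi)$, where $0<e<1$. In the angle of $\Delta$ at $A$ we have $71^\circ\le|\varphi|\le79^\circ$ by (D), so the arc of $\EEE$ in this angle satisfies $\ve<r<2\ve$.

Let $g$ be the reflection in the line $AF$ followed by the dilation with center $F$ that takes $A$ to $A'$, and let $\lambda\in(0,1)$ be the ratio of this dilation. Then
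\begin{equation}\label{e1}
g(A+w)=\sigma(A-\lambda w)\qquad\text{for all }w\in\RRR^2.
\end{equation}
Indeed, both sides equal $A'$ at $w=0$, and both multiply the component of $w$ along $n$ by $\lambda$ and the perpendicular component by $-\lambda$. Put
\begin{gather*}
E=\{z\in\Delta:\ |z-A|\le2\ve,\ \ z\text{ lies on or outside }\EEE\},\qquad E'=g(E),\\
H=\{z:\ |z-F|\le\ve,\ \ \langle z-F,n\rangle\ge0\}.
\end{gather*}
These are two curvilinear quadrangles and a half-disc. They lie within $2\ve$ of $A$, $A'$, $F$, respectively, and we say that they are \emph{attached} to these points. Finally, thicken each screen $M_k$ to the isosceles triangle $S_k$ with base $M_k$ and height $\ve$, on the side facing $O$. The body $B$ is the union of the $28$ pieces $S_k$, $E_{ik}$, $E'_{ik}$, $H_{ik}$.

Fix $\ve$ so small that the marked points are more than $4\ve$ apart and more than $4\ve$ from the screens. For small $\ve$ the pieces are thus disjoint and do not contain $A_1$, $A_2$. We also require the following for all $i,k$.
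\begin{itemize}
\item[(I)] $B$ is contained in $U_i=\Delta_{i1}\cup\dots\cup\Delta_{i4}$, and all pieces of the types $E'$ and $H$ are in the interior of $U_i$.
\item[(II)] The closed $2\ve$-neighborhood of the segment $AF$ meets only pieces attached to $A$, $A'$ or $F$.
\item[(III)] The triangle $\sigma\Delta$ meets no pieces other than $S_k$, $E'_{1k}$, $E'_{2k}$.
\end{itemize}
For small $\ve$, conditions (II) and (III) follow from (B) and (C). As for (I), the pieces $S_k$ and $E_{ik}$ lie in $\Delta_{ik}$, and (A) takes care of the pieces of the types $E'$ and $H$. There remain the pieces attached to the other observer. They lie in the half-plane $y\ge0$, within $2\ve$ of that observer. But $A_2$ is an interior point of the horizontal side of $\Delta_{11}$, and $A_1$ is an interior point of the horizontal side of $\Delta_{24}$. So these pieces also lie in $U_i$ for small $\ve$.

\medskip

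The path of a ray is described by the next lemma, which is proved in the Appendix.

\begin{lem}\label{l1}
Let $Y$ be an interior point of the segment $M$, let $P$ be the point of $\EEE$ on the segment $AY$, and let $P'=g(P)$. Then $A'$ lies between $P'$ and $Y$. The broken line $APFP'Y$, continued beyond $Y$ along the ray $AY$, obeys the law of reflection from $E$, $H$, $E'$, $S_k$ at $P$, $F$, $P'$, $Y$, respectively.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,>=stealth]
\draw[dotted] (0,0)--(9,0);
\draw[dotted] (3,-0.5)--(3,2.7);
\draw[dashed] (0.820,0.977)--(3,3.575);
\draw[very thick] (3,2.70)--(3,4.80);
\draw[very thick] plot[smooth] coordinates
{(1.251,1.126)(1.013,1.049)(0.820,0.977)(0.662,0.911)(0.531,0.850)};
\draw[very thick] plot[smooth] coordinates
{(6.417,-0.375)(6.338,-0.350)(6.273,-0.326)(6.221,-0.304)(6.177,-0.283)};
\draw[very thick] (9,-0.4)--(9,0.4);
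\draw[red,->] (0,0)--(0.820,0.977)--(4.91,0.489);
\draw[red,->] (4.91,0.489)--(9,0)--(6.273,-0.326)--(4.5,1.788);
\draw[red,->] (4.5,1.788)--(3,3.575)--(4.1,4.886);
\fill (0,0) circle (1.3pt);
\fill (6,0) circle (1.3pt);
\node[below] at (0,0) {$A$};
\node[below left] at (6,0) {$A'$};
\node[right] at (9,0) {$F$};
\node at (0.6,1.22) {$P$};
\node[below] at (6.3,-0.35) {$P'$};
\node[left] at (3,3.65) {$Y$};
\node[left] at (3,4.55) {$M$};
\end{tikzpicture}
\caption{The path of a ray (reflecting faces only, not to scale)}
\label{f2}
\end{figure}

\noindent\textbf{Invisibility.}
Fix $A=A_i$. By (I), a ray from $A$ that misses the screens misses $B$. We disregard the eight rays through the endpoints of the screens. Every other ray is aimed at an interior point $Y$ of a screen $M=M_k$. It suffices to show that the broken line of Lemma~\ref{l1} (see Fig.~\ref{f2}) meets $B$ only at $P$, $F$, $P'$, $Y$. It is then the billiard trajectory, and it ends on the initial ray. We divide it into three parts.

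1. The part $APFP'A'$ stays within $2\ve$ of the segment $AF$. By (II), we need only consider $H$, $E'$ and the four pieces attached to $A$.

It meets $H$ only at $F$, since $\langle z-F,n\rangle<0$ at all its other points.

It meets $E'$ only at $P'$. Indeed, $APF$ lies on one side of the line $AF$, while $E'$ lies strictly on the other side; and $FP'A'$ lies inside the ellipse $g(\EEE)$, except for $P'$.

It meets the pieces attached to $A$ only at $P$. Indeed, $FP'A'$ stays more than $2\ve$ away from $A$. The line $APF$ lies inside $\EEE$, except for $P$, so it meets $E$ only at $P$. The vertical line through $A$ separates $APF$ from two of the other three pieces. The last piece, $E_{ik^*}$, misses $AP$, which is in a different angle at $A$. By (D), this piece lies within $2\ve\sin4^\circ<\ve/4$ of the line $AF$. The first half of $PF$ is more than $\frac12\ve\sin71^\circ>\ve/4$ away from that line, and the second half is at least $3/2>2\ve$ away from $A$. So $E_{ik^*}$ misses $PF$ as well.

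2. The segment $A'Y$ lies in $\sigma\Delta$. It meets $S_k$ only at $Y$, since $S_k$ is on the other side of the screen. By (III), it remains to consider $E'_{1k}$ and $E'_{2k}$. Formula (\ref{e1}), applied to each observer, shows that $\sigma$ maps both of these pieces into the half-plane $y\le0$. On the other hand, $\sigma$ maps $A'Y$ to $AY$, which lies in $y>0$ except for $A$. Hence neither piece is met after $A'$.

3. Beyond $Y$ the ray $AY$ is outside $U_i$, so it misses $B$ by (I).

Thus $B$ is invisible from $A_1$ and $A_2$, and the case $d=2$ is settled.

\medskip

For $d\ge3$, rotate $B$ about the line $A_1A_2$, that is, take
$$
\{(x,\xi)\in\RRR\times\RRR^{d-1}:\ (x,|\xi|)\in B\}.
$$
The points $P$, $F$, $P'$, $Y$ all have $y>0$. At the corresponding points of the rotated body, the normal lies in the plane through the point and the axis. So in every half-plane bounded by the axis the trajectories from $A_1$ and $A_2$ are the plane trajectories found above. The disregarded directions lie on the axis or on finitely many cones and have measure zero. Theorem~\ref{t1} is proved. \qed

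\begin{zam}
The same proof gives a body with $12m+4$ components that is invisible from any $m$ collinear points. Place the points on the $x$-axis within $\delta$ of $O$, and let $i,j$ run from $1$ to $m$. In the proof of (I), the point $A_j$ is interior to the horizontal side of $\Delta_{i1}$ if it is to the right of $A_i$, and to that of $\Delta_{i4}$ if it is to the left.
\end{zam}

\begin{zam}
The plane body of \cite{PRtwo} keeps away from the line $A_1A_2$, whereas ours touches it, as Definition~\ref{d2} allows. If the observers are required to be outside the convex hull of the body, as in \cite{Pl}, it suffices to keep the part of the interior of our body that lies in an open half-space bounded by a hyperplane through $A_1A_2$ (the half-plane $y>0$ when $d=2$). Since we place mirrors near each observer, our argument does not cover the second theorem of \cite{PRtwo}, in which one point is replaced by a direction.
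\end{zam}

\section*{Appendix}

We prove Lemma~\ref{l1}. By the focal property of $\EEE$, the segment $AP$ is reflected at $P$ towards $F$. By the definition of $g$, the rays $FP$ and $FP'$ are symmetric about the line $AF$, which is the normal to $H$ at $F$. So $PF$ is reflected into $FP'$. The ellipse $g(\EEE)$ has foci $g(F)=F$ and $g(A)=A'$, so $FP'$ is reflected at $P'$ towards $A'$.

Write $P=A+w$. The points $A-\lambda w$, $A$, $Y$ lie in this order on a line with direction $w$. By (\ref{e1}), their images under $\sigma$ are $P'$, $A'$, $Y$. Hence $P'Y$ passes through $A'$, and its direction is the mirror image of $w$ in the screen. The reflection at $Y$ therefore restores the direction $w$, which is that of the ray $AY$. \qed

\end{document}
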